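\documentclass[prb,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dbr}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Existence and line shape of irrational anomalies in one-dimensional Anderson localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Anderson chain with next-nearest-neighbor hopping, poles of perturbation theory and numerical data point to anomalies of the localization length at incommensurate wavelengths. We prove that these anomalies exist. For hopping of any finite range, the Lyapunov exponents of the open channels are reduced to those of a diffusion with controlled error, and anomalies of leading order can occur only at four-wave resonances. With two open channels, the wings of the anomaly are obtained in closed form for every ratio of the velocities. Backward resonances always raise the localization length in the wings. The forward resonance, which was missing from the numerical data, is also an anomaly, except possibly at finitely many hopping ratios. Its wings can have either sign, and for weak nearest-neighbor hopping they are $75$ times weaker. When one channel is much faster than the other, the whole line is a Lorentzian, and the localization length at its center is enhanced by the factor $7/6$.
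\end{abstract}
\maketitle

\section{Introduction}

The localization length of a disordered chain is the inverse of the smallest positive Lyapunov exponent (LE) of a product of transfer matrices. At weak disorder this exponent is of second order in the potential, but its coefficient need not be a continuous function of energy. The standard example is the Kappus-Wegner (KW) anomaly at the band center of the nearest-neighbor chain.\cite{KW,DG} It is caused by the commensurability $4k=2\pi$, and it is understood rigorously.\cite{CK,SB07}

Sepehrinia\cite{S1} found that hopping to second neighbors produces further anomalies, at wave numbers that vary continuously with the hopping ratio. They were located from poles of a covariance in nondegenerate perturbation theory. That theory gives no anomaly in the LE itself, it disagrees with numerical data when two channels are open, and one of its poles was not seen in the data. The poles were later identified with resonances $3k_1\pm k_2\equiv0$ between the channels.\cite{S2} That work calculated the mean conductance of a short sample to fourth order, and found that the missing resonance cancels in it. Related resonances occur in ladders.\cite{Alloatti,Nguyen}

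Away from resonances, both LEs of a two-channel wire are known from the Fokker-Planck method.\cite{Dorokhov,Kasner,Xie} Xie, Kravtsov and M\"uller\cite{Xie} observed the resonant peaks numerically and noted that their solution does not capture them. The rigorous expansion for strips\cite{SB04} excludes resonant energies. General diffusion limits are available,\cite{SSB,SV} but they do not decide whether a given resonance changes an exponent. The recent exact Lyapunov spectrum of a multichannel wire\cite{Grabsch} concerns a continuum model with isotropic noise. To our knowledge, the anomaly of the localization length at an interchannel resonance has been neither calculated nor proved to exist.

This is done below. The weak-disorder limit for any number of channels is Eq.~(\ref{limit}). The main results, for two open channels, are the wings (\ref{wings}) with their signs, and the full line shape (\ref{lorentz}) for very different velocities. In Sec.~\ref{sec:poles} they are applied to each pole of Ref.~\onlinecite{S1}. All numbers quoted are values of closed formulas.

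\section{Model}

We consider the chain
\begin{equation}\label{model}
\sum_{l=1}^{\ell}t_l(\Psi_{n+l}+\Psi_{n-l})+\epsilon U_n\Psi_n=E\Psi_n ,\qquad t_\ell\neq0 .
\end{equation}
The $U_n$ are bounded, independent and identically distributed, with mean zero and variance $\sigma^2>0$. The $t$-$t'$ chain of Ref.~\onlinecite{S1} has $\ell=2$. The pure chain has dispersion $E(k)=2\sum_l t_l\cos lk$ and velocity $v(k)=E'(k)$.

An energy in the band is called \emph{regular} if $v\neq0$ at all real solutions of $E(k)=E$. These solutions then form $N$ pairs $\pm k_j$, the open channels. We choose the signs so that $v(k_j)>0$, and put $w_j=1/v(k_j)$. The LEs of the open channels are $\gamma_1\geq\dots\geq\gamma_N\geq0$, and the localization length is $\xi=1/\gamma_N$.

A \emph{resonance} is a relation
\begin{equation}\label{res}
\sum_j\nu_jk_j\equiv0\pmod{2\pi},\qquad \nu_j\in\mathbb Z,\quad\sum_j|\nu_j|=4 .
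\end{equation}
Relations with $\sum_j|\nu_j|=2$ cannot hold at a regular energy. For two channels we call $3k_1+k_2\equiv0$ a \emph{backward} resonance and $3k_1-k_2\equiv0$ a \emph{forward} resonance.

We assume that the integers $n$ with $\sum_jw_j\sin nk_j\neq0$ have greatest common divisor one. By Fourier transformation, this fails only if the set of pairs $(k_j,w_j)$ is invariant under a shift of the wave numbers by $2\pi/d$ with $d\geq2$, as happens for decoupled sublattices. The assumption always holds for $N=1$, and it holds for $N=2$ unless $k_1-k_2\equiv\pi$.

\section{Transfer matrix}

With $Y_n=(\Psi_{n+\ell-1},\dots,\Psi_{n-\ell})^T$ and $V=\epsilon U_n$, Eq.~(\ref{model}) reads
\begin{equation}
Y_{n+1}=R\,(1+Vfe^T)\,Y_n .
\end{equation}
Here $R$ is the transfer matrix of the pure chain, $e^TY_n=\Psi_n$, and $f$ is the jump produced by a unit source. At a regular energy the space splits into growing, propagating and decaying modes of $R$, labeled $+$, $0$ and $-$. The propagating part of the wave is written as
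\begin{equation}\label{psi}
\psi_n=u^Tz+\bar u^T\bar z,\qquad u_j=w_j^{1/2}e^{ik_jn},\qquad z\in\mathbb C^N .
\end{equation}
The retarded Green function is $G_n=-i\sum_jw_je^{ik_j|n|}$ plus terms that decay with $|n|$. Its jump at the source is $f$. Hence $f_0$ changes $z$ by $-i\bar u$, and the decaying terms equal $-e^Tf_+$ at the source. We denote this real number by $G=\re G_0$.

The closed channels can be eliminated. For small $\epsilon$ the usual contraction argument for graphs gives invariant subspaces $W_n\subset W_n'$. They are graphs of slope $O(\epsilon)$ over the $+$ modes and over the $+$ and $0$ modes, and they depend only on the potential to the left of $n$. The space $W_n$ carries the $\ell-N$ largest exponents, and the quotient by $W_n'$ carries the $\ell-N$ smallest. The exponents $\pm\gamma_j$ are therefore those of the map induced on $W_n'/W_n$.

Represent a class in this quotient by its vector without $+$ component. Its $-$ component is $O(\epsilon)z$. To preserve this form after the scattering at site $n$, add the vector of $W_n$ whose $+$ component is $-Vf_+\Psi$, where $\Psi$ is the resulting amplitude at $n$. Then
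\[
\Psi=\psi_n+O(\epsilon)z+V[G+O(\epsilon)]\Psi ,
\]
and the propagating part changes by $V[f_0+O(\epsilon)]\Psi$. The coefficients $O(\epsilon)$ do not depend on $U_n$. Solving for $\Psi$ gives
\begin{equation}\label{step}
z\to\left[1+\epsilon U_n(X_n+\epsilon B_n)+\epsilon^2U_n^2\,G\,X_n+O(\epsilon^3)\right]z,\qquad X_nz=-i\bar u\,\psi_n .
\end{equation}
The real-linear map $B_n$ is bounded and depends only on the potential to the left of $n$, and $X_n^2=0$. The space $W_n'$ is the symplectic complement of $W_n$. The $-$ modes are isotropic and symplectically orthogonal to the $0$ modes. Consequently the map (\ref{step}) is exactly symplectic on $\mathbb C^N=\mathbb R^{2N}$.

\section{Perturbation theory}

Fix a regular energy $E_0$, and let $E$ approach it in such a way that
\[
k_j(E)=\kappa_j+\epsilon^2\sigma^2\theta_j ,
\]
where $\theta$ is fixed and $\kappa$ satisfies all the resonances of $E_0$. We absorb the slow phases into $z$. Then $\kappa$ replaces $k$ in Eq.~(\ref{psi}), and each step is followed by the rotation $z_j\to e^{i\epsilon^2\sigma^2\theta_j}z_j$.

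From now on $X_n$ is regarded as a vector field, and $\mathsf M$ denotes the mean over $n$ at $E_0$. Since $\mathsf MX_n=-\sum_jw_j\partial_{\varphi_j}$ with $\varphi_j=\arg z_j$, the averaged generator of Eq.~(\ref{step}) is
\begin{equation}\label{gen}
\cL=\tfrac12\,\mathsf M X_n^2+\sum_j(\theta_j-Gw_j)\,\partial_{\varphi_j}.
\end{equation}
The closed channels only shift the detuning, in agreement with Ref.~\onlinecite{SV}. We let $\cL$ act on real $2N\times j$ matrices $\Phi$ whose columns span an isotropic $j$-plane, $j\leq N$.

The fields $X_n$ generate the whole symplectic Lie algebra. Indeed, $X_n$ is the Hamiltonian field of a multiple of $\psi_n^2$, and the Poisson bracket $\{\psi_n,\psi_{n'}\}$ is proportional to $\sum_jw_j\sin k_j(n-n')$. When this is nonzero, the algebra contains $\psi_n\psi_{n'}$. If it contains $\psi_{n''}\psi_n$ as well, the bracket with $\psi_{n'}^2$ yields $\psi_{n''}\psi_{n'}$. By our assumption any two sites are joined by such steps. The $\psi_n$ span all linear forms, so every quadratic form is obtained.

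We use the following standard fact, proved in Sec.~2 of Ref.~\onlinecite{SSB}. Consider a sum of squares of vector fields plus a drift on a compact connected manifold, and suppose that the squared fields and their brackets span every tangent space. Then there is a unique stationary density, it is smooth, and every smooth function of stationary mean zero is the image of a smooth function under the operator.

This applies to $\cL$ on the manifold of isotropic $j$-planes. Denoting the stationary mean by $\av{\cdot}$, we define $\Gamma_j$ by
\begin{equation}\label{Gamma}
\Gamma_1+\dots+\Gamma_j=\av{\cL\ln\det\Phi^T\Phi}.
\end{equation}
There is then a smooth function $\chi$ of the plane such that $F=\ln\det\Phi^T\Phi+\chi$ satisfies $\cL F=\Gamma_1+\dots+\Gamma_j$ identically.

Now follow $F$ along the chain. The term $\epsilon^2U_nB_n$ has conditional mean zero. By Taylor's formula, the mean increment of $F$ at site $n$, given the potential to its left, is
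\[
\epsilon^2\sigma^2\Big[\cL F+\sum_\nu e^{in\nu\cdot\kappa}F_\nu+O(\epsilon+|E-E_0|)\Big].
\]
The sum runs over the nonresonant $\nu$ with $\sum_j|\nu_j|=2$ or $4$, and the $F_\nu$ are smooth functions of the plane. They change by $O(\epsilon)$ in one step. Summation by parts therefore bounds the sum of the oscillating terms over $L$ sites by $O(1+\epsilon L)$. The remainder of the increment is a bounded martingale difference, whose sum is almost surely $o(L)$.

This determines the growth rate of every isotropic frame up to the stated error. The norm of the $j$th exterior power of a symplectic matrix is attained on an isotropic frame, and all such frames are linear combinations of finitely many. We conclude that, \emph{for any range of hopping and any number of open channels,}
\begin{equation}\label{limit}
\gamma_j=\tfrac12\epsilon^2\sigma^2\left[\Gamma_j(\theta)+O(\epsilon+|E-E_0|)\right],\qquad j=1,\dots,N .
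\end{equation}

Let $\cL_0$ be the operator obtained by averaging $\frac12X_n^2$ over independent phases of the $u_j$. Its exponents $\Gamma_j^0$ form the background, which is continuous in $E$. We call $E_0$ an \emph{anomaly} if $\Gamma_N(\theta)\neq\Gamma_N^0$ for some approach $E\to E_0$. If $E_0$ has no resonance, we may take $\kappa=k(E)$ and $\theta=0$, and the exponents are $\Gamma_j^0$. Thus \emph{anomalies occur only at the resonances} (\ref{res}).

\section{Line shape for two open channels}\label{sec:line}

Let $N=2$, and suppose that $E_0$ has a single resonance. At a backward or forward resonance, put $k=k_1$ and let $k'=\pm k_2$ be the wave number close to $3k$. We write
\[
v=v(k),\qquad \mu=v(k)/v(k'),\qquad m=|\mu| .
\]
The resonance is backward for $\mu<0$ and forward for $\mu>0$. We measure $\cL$ and $\Gamma_j$ in units of $v^{-2}$, so that $\xi^{-1}\simeq\epsilon^2\sigma^2\Gamma_2/2v^2$.

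Write $\psi_n=\alpha e^{ikn}+\beta e^{ik'n}+\text{c.c.}$ In these units $X_n=-i\psi_n(e^{-ikn}\partial_\alpha+\mu e^{-ik'n}\partial_\beta)+\text{c.c.}$ Introduce
\[
A=\alpha\partial_\alpha,\qquad B=\beta\partial_\beta,\qquad s=|\beta/\alpha|^2,\qquad \varphi=3\arg\alpha-\arg\beta .
\]
Only functions that depend on the phases through $\varphi$ are needed. On them Eq.~(\ref{gen}) becomes $\cL=\cL_0+\cL_++\cL_-+\delta\,\partial_\varphi$, where
\begin{subequations}\label{ops}
\begin{align}
\cL_0&=2(1+s)A\bar A+2\mu^2(1+s^{-1})B\bar B-2\mu(A-\bar A)(B-\bar B)\nonumber\\
&\quad-\tfrac12\left[A(A-1)+\mu^2B(B-1)+\text{c.c.}\right],\\
\cL_+&=e^{i\varphi}\left[\mu s^{-1/2}\bar AB-s^{1/2}\bar A(\bar A-1)\right],\label{Lplus}
\end{align}
\end{subequations}
and $\cL_-$ is the complex conjugate of $\cL_+$. The detuning is
\begin{equation}\label{delta}
\delta=\frac{v^2(3k-k')}{\epsilon^2\sigma^2}-(3-\mu)\,vG .
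\end{equation}
We also treat the KW resonance $4k\equiv0$ with the second channel open. There $\cL_0$ is unchanged, $\varphi=4\arg\alpha$, $\cL_+=-\frac12e^{i\varphi}\bar A(\bar A-1)$, and $\delta=4v^2(\theta_1-G/v)$.

The smaller exponent is found by subtracting $\Gamma_1$ from the sum $\Gamma_1+\Gamma_2$.

\subsection{Background}

Put $\zeta=\ln s$ and $D=d/d\zeta$. We have $\cL_0\ln|\alpha|^2=1$, and $\cL_0$ acts on functions of $\zeta$ as $aD^2+bD$, with
\[
a=a_0+2s+2\mu^2/s,\qquad a_0=1+\mu^2,\qquad b=\mu^2-1 .
\]
The solution of $\cL_0F_0=\Gamma_1^0$ has the form $F_0=\ln|\alpha|^2+\int g\,d\zeta$, where $aDg+bg=\Gamma_1^0-1$. Smoothness at $\beta=0$ and at $\alpha=0$ requires $g(-\infty)=0$ and $g(\infty)=1$. With $\vartheta(\zeta)=\int_{-\infty}^\zeta(b/a)\,d\zeta'$ and $\Theta=\vartheta(\infty)$ we get
\begin{equation}\label{bg}
g=\frac{1-e^{-\vartheta}}{1-e^{-\Theta}},\qquad \Gamma_1^0=1+\frac{b}{1-e^{-\Theta}} .
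\end{equation}
Here and below the case $b=0$ is understood as a limit.

The stationary density $\rho$ of $\zeta$ under $\cL_0$ carries no current, because smoothness keeps $a\rho$ bounded. It is convenient to pair it with $q=Dg$:
\begin{equation}\label{rhoq}
\rho=\frac{b\,e^{\vartheta}}{a(e^{\Theta}-1)},\qquad q=\frac{b\,e^{-\vartheta}}{a(1-e^{-\Theta})},\qquad
\rho q=\frac{C_0}{a^2},\qquad C_0=\frac{b^2}{4\sinh^2(\Theta/2)} .
\end{equation}
The reflection $s\to\mu^2/s$ exchanges $\rho$ and $q$. The results will be expressed through
\begin{equation}
p=\int\rho\,(1-g)\,d\zeta=\frac{\Theta-1+e^{-\Theta}}{4\sinh^2(\Theta/2)}\in(0,1),\qquad J_l=C_0I_l,\qquad I_l=\int a^{-l}d\zeta .
\end{equation}
All of these are elementary. With $\Delta=a_0^2-16\mu^2$,
\begin{equation}\label{rec}
I_1=\frac\Theta b=\frac{2}{\sqrt\Delta}\arcosh\frac{a_0}{4m},\qquad \Delta I_2=a_0I_1-2,\qquad
l\Delta I_{l+1}=(2l-1)a_0I_l-(l-1)I_{l-1}\quad(l\geq2).
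\end{equation}
The first formula is continued analytically to $\Delta\leq0$. The other two follow by integrating $D(a^{-l}Da)$ and using $(Da)^2=(a-a_0)^2-16\mu^2$.

\subsection{Sum of the exponents}

For $j=2$, let $Z$ be the complex $2\times2$ matrix of the amplitudes $z$ of the frame. Isotropy implies that $|\det Z|^2=\det\Phi^T\Phi$ and that $r=\bar ZZ^{-1}$ is symmetric and unitary. The map $1+VX_n$ acts as
\[
\det Z\to(1-iV\Xi)\det Z,\qquad r\to r+\frac{iV\,yy^T}{1-iV\Xi},\qquad y=u+r\bar u,\quad \Xi=\bar u^Ty .
\]
The terms of order $V^2$ give
\begin{equation}\label{rr}
\Gamma_1+\Gamma_2=\re\av{\mathsf M\,\Xi^2},\qquad
\tfrac12X_n^2(r_{ab}r_{cd})=-y_ay_by_cy_d-\Xi\,(y_ay_br_{cd}+r_{ab}y_cy_d).
\end{equation}
In our units $w_1=1$ and $w_2=m$, so $\Xi=1+m+\bar u^Tr\bar u$. Only resonances in which all four signs agree contribute to $\mathsf M\Xi^2$. Hence $\Gamma_1+\Gamma_2=(1+m)^2$ both off resonance and at a forward resonance. This parallels the cancellation in the conductance found in Ref.~\onlinecite{S2}.

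Together with Eq.~(\ref{bg}) we obtain the background
\begin{equation}\label{bg2}
\Gamma_2^0=2m+m^2-\frac{b}{1-e^{-\Theta}} .
\end{equation}
This is a rigorous form of the known off-resonant solution.\cite{Dorokhov,Kasner,Xie} It replaces the one-channel value $\Gamma=1$ used in Ref.~\onlinecite{S1}.

At a backward resonance Eq.~(\ref{rr}) gives
\begin{equation}\label{back}
\Gamma_1+\Gamma_2=(1+m)^2+4\sqrt m\,\re\av{r_{11}r_{12}},\qquad
\cL(r_{11}r_{12})=-(\Lambda+i\delta)\,r_{11}r_{12}-\sqrt m\,(1+\Pi).
\end{equation}
Here $\Pi$ is a fixed linear combination of $r_{11}^3r_{22}$ and $r_{11}^2r_{12}^2$, and
\[
\Lambda=(3+6m)+(1+m)(3+m)+(1+2m)=7+12m+m^2 .
\]
The three contributions come from $y_1^3y_2$ and from the two parts of $\Xi$. At the KW resonance we find in the same way
\begin{equation}\label{kwsum}
\Gamma_1+\Gamma_2=(1+m)^2+\re\av{r_{11}^2},\qquad \cL r_{11}^2=-(12+4m+i\delta)\,r_{11}^2-1-3r_{11}^4 .
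\end{equation}

\subsection{Wings}

Say that a smooth function $\phi$ has harmonic $l$ if $\partial_\varphi\phi=il\phi$. For $l\neq0$, the stationarity condition $\av{\cL\phi}=0$ reads
\begin{equation}\label{harm}
\av\phi=\frac{i}{l\delta}\av{(\cL_0+\cL_++\cL_-)\phi}.
\end{equation}
Thus $\av\phi=O(\delta^{-1})$ for $|l|=1$, and iteration gives $\av\phi=O(\delta^{-2})$ for $|l|=2$. For $l=0$, write $\phi=\av\phi_0+\cL_0\chi$, where $\av\cdot_0$ is the stationary mean of $\cL_0$. Then $\av\phi-\av\phi_0=-\av{(\cL_++\cL_-)\chi}=O(\delta^{-1})$.

The functions $\Pi$ and $r_{11}^4$ have harmonic $-2$. Equations (\ref{back}) and (\ref{kwsum}) therefore give
\begin{equation}\label{S}
\Gamma_1+\Gamma_2=(1+m)^2-\frac{2\cS}{\delta^2}+O(\delta^{-3}),\qquad
\cS=\begin{cases}0&\text{forward},\\ 2m\Lambda&\text{backward},\\ 6+2m&\text{KW}.\end{cases}
\end{equation}
For the larger exponent we have $\Gamma_1=\av{\cL F_0}=\Gamma_1^0+2\re\av{\cL_+F_0}$. Apply Eq.~(\ref{harm}) twice. The term of order $1/\delta$ drops out of the real part, because $\cL_-\cL_+F_0$ is real. Hence
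\begin{equation}\label{Ndef}
\Gamma_1=\Gamma_1^0-\frac{2\cN}{\delta^2}+O(\delta^{-3}),\qquad \cN=\av{\cL_-\cL_0\cL_+F_0}_0 .
\end{equation}

We now evaluate $\cN$ for the operator (\ref{Lplus}). First,
\[
\cL_+F_0=e^{i\varphi}\left[s^{1/2}(1-g)-(s^{1/2}+\mu s^{-1/2})\,q\right].
\]
On $e^{i\varphi}$ times a function of $\zeta$, the operators $A,\bar A$ act as $-D\pm\frac32$, and $B,\bar B$ act as $D\mp\frac12$. So $\cL_0$ and $\cL_-$ act on that function as
\begin{align*}
\cL_0&\to aD^2+bD-\tfrac12(9s+\mu^2/s)-\tfrac14(27+3\mu^2)+6\mu ,\\
\cL_-&\to\mu s^{-1/2}(\tfrac32-D)(\tfrac12+D)-s^{1/2}(\tfrac32-D)(\tfrac12-D).
\end{align*}
Put $\tau=7-6\mu$, $\lambda=6\mu-1-\mu^2$ and $\lambda'=8\mu-6-\mu^2$. Subtracting $\cL_+\cL_0F_0=0$ removes the highest derivatives and leaves
\begin{align*}
e^{-i\varphi}\cL_0\cL_+F_0={}&-s^{1/2}(4s+\tau)(1-g)+\big[2s^{3/2}(D+3)+s^{1/2}(\lambda D+\lambda+\tau)\\
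&-\mu s^{-1/2}(\lambda D+\lambda')-2\mu^3s^{-3/2}(D-1)\big]q .
\end{align*}
Applying $\cL_-$ gives $-\mu\tau(1-g)+\sum_{l=-2}^2s^lP_l(D)\,q$, with
\begin{align*}
P_2&=-2(D+1)^2(D+2),\\
P_1&=-2\mu(D+1)(D+2)^2-(D^2-1)(\lambda D+\tau),\\
P_0&=\mu\left[(3\mu^2-10\mu-9)D^2+8D-3\mu^2+16\mu-6\right],\\
P_{-1}&=\mu^2(D-2)\left[D(\lambda D+\lambda')+2\mu(D-1)(D-3)\right],\\
P_{-2}&=2\mu^4(D-1)^2(D-3).
\end{align*}

For an operator $P$ write $\dbr P=\int\rho\,Pq\,d\zeta$. Reflection followed by integration by parts gives
\begin{equation}\label{refl}
\dbr{\mu^{2l}s^{-l}P(D)}=\dbr{s^lP(D+l)} .
\end{equation}
There are no boundary terms for $l=1$, since $\rho$ and $q$ are $O(e^{-|\zeta|})$. For $l=2$ the only possible boundary term is proportional to $P'(1)$, which vanishes for $P_{-2}$. Thus
\[
\cN=-\mu\tau p+\dbr{-6s^2(D+1)^2+s\left[(4\mu-2\mu^2-14)D^2-12\mu D+2\mu^2-28\mu+14\right]+P_0}.
\]
The function $q$ obeys $[2s(D+1)+2\mu^2s^{-1}(D-1)+a_0D+b]\,q=0$. Acting on this equation with $sD$, $1$ and $D$, and using Eq.~(\ref{refl}), we get
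\begin{gather}
\dbr{2s^2(D+1)^2}=-\dbr{s(a_0D^2+bD)+2\mu^2(D-1)^2},\nonumber\\
\dbr{4sD}=-\dbr{2s+a_0D+b},\qquad \dbr{4sD^2}=\dbr{b+2D-a_0D^2}.\label{ids}
\end{gather}
These identities reduce $\cN$ to $-\mu\tau p+\dbr{d_2D^2+d_1D+d_0+d_ss}$, where
\begin{align*}
4d_2&=(\mu^2-4\mu+1)(11+4\mu-\mu^2),& 4d_1&=-3\mu^4+12\mu^3-46\mu^2+52\mu-19,\\
4d_0&=-2\mu^4+4\mu^3+82\mu^2-40\mu+8,& 2d_s&=\mu^2-44\mu+31 .
\end{align*}
Finally, Eq.~(\ref{rhoq}) and the reflection symmetry give
\begin{equation}\label{basic}
\dbr1=J_2,\quad \dbr D=-bJ_3,\quad \dbr{4s}=J_1-a_0J_2,\quad \dbr{D^2}=-J_2+2a_0J_3+12\mu^2J_4 .
\end{equation}
We arrive at the closed form
\begin{equation}\label{N}
\cN=\mu(6\mu-7)\,p+c_1J_1+c_2J_2+c_3J_3+c_4J_4 ,
\end{equation}
with
\begin{align*}
8c_1&=\mu^2-44\mu+31,\\
8c_2&=-3\mu^4+36\mu^3+144\mu^2+44\mu-37,\\
4c_3&=\mu^6+4\mu^5+29\mu^4-104\mu^3-17\mu^2-28\mu+3,\\
c_4&=3\mu^2(\mu^2-4\mu+1)(11+4\mu-\mu^2).
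\end{align*}

The KW resonance is shorter. There $\cL_+F_0=\frac12e^{i\varphi}(1-g-q)$. On harmonic one, $\cL_0$ acts as $aD^2+bD-8s-12$ and $\cL_-$ acts as $-\frac12(D-1)(D-2)$. This gives
\[
\cL_-\cL_0\cL_+F_0=6(1-g)+\left[\mu^2s^{-1}D(D-2)(D-3)-s(D^2-1)(D+2)-3(D^2-2D-1)\right]q .
\]
By Eqs.~(\ref{refl})--(\ref{basic}),
\begin{equation}\label{NKW}
\cN=6p+J_1+(5-3m^2)J_2+2m^2(m^2-3)J_3+12m^2(m^2-2)J_4 .
\end{equation}

In all three cases, subtraction of Eq.~(\ref{Ndef}) from Eq.~(\ref{S}) gives the wings of the inverse localization length:
\begin{equation}\label{wings}
\boxed{\;\Gamma_2(\delta)=\Gamma_2^0-\frac{2\,\cC}{\delta^2}+O(\delta^{-3}),\qquad \cC=\cS-\cN .\;}
\end{equation}
A resonance with $\cC\neq0$ is an anomaly. If $\cC>0$, the localization length is enhanced in its wings.

\subsection{Sign of the wings}

We need one bound. Let $Y=|b|/4m$. Since $a=a_0+4m\cosh(\zeta-\ln m)$ and $(a_0/4m)^2=Y^2+\frac14$, the integral $I_1$ decreases if $a_0$ is replaced by $4m\sqrt{1+Y^2}$. This yields $|\Theta|\geq2\arsinh Y$. The function $\Theta/\sinh^2(\Theta/2)$ decreases for $\Theta>0$, so
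\begin{equation}\label{J1}
J_1=\frac{b\,\Theta}{4\sinh^2(\Theta/2)}\leq2m\,\frac{\arsinh Y}{Y}\leq2m .
\end{equation}

\emph{Backward resonance.} Here $\mu=-m$ and $a\geq a_m=m^2+4m+1$. We have $c_4\leq33m^2a_m$. Also $c_3>0$, because $m^6-4m^5+29m^4$ and $104m^3-17m^2+28m$ are positive. Hence
\[
\frac{c_2}{a}+\frac{c_3}{a^2}+\frac{c_4}{a^3}\leq\max(0,T),\qquad T=\frac{c_2a_m+c_3+33m^2}{a_m^2}.
\]
Let $H=\frac72+9m+m^2$, so that $8(H-c_1)=7m^2+28m-3$. Expansion gives
\[
8a_m^2(H-c_1-T)=8m^6+140m^5+292m^4-168m^3+16m^2+140m+28 ,
\]
which is positive since $m^5+m\geq2m^3$. It follows that $\sum_lc_lJ_l\leq J_1\max(c_1,H)$.

For $m\geq\frac19$ we have $c_1<H$. For $m<\frac19$ we have $c_1<\frac43H$ and $Y>2$, so that $\arsinh Y<\frac34Y$. In both cases Eq.~(\ref{J1}) gives $\sum_lc_lJ_l\leq2mH$. Since $p<1$,
\[
\cN<m(7+6m)+2mH=2m\Lambda=\cS .
\]

\emph{KW resonance.} We have $a(q-Dq)=(4s+2m^2)q>0$. Integration gives $q\leq g$, and hence $J_2=\int\rho q\,d\zeta\leq1-p$. The bounds $a\geq m^2$ and $a\geq4m$ give $2m^4J_3+12m^4J_4\leq\frac{11}4m^2J_2$. By Eqs.~(\ref{NKW}) and (\ref{J1}),
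\[
\cN<6p+5J_2+J_1\leq6+2m=\cS .
\]

\emph{Forward resonance.} Now $\cC=-\cN$, which is analytic for $\mu>0$. As $\mu\to0$ we have $p\to1$ and $J_l=O(\mu^2\ln\mu)$, so $\cC\simeq7\mu$. As $\mu\to\infty$, Eq.~(\ref{rec}) gives
\[
\Theta=2\ln(\mu/2),\qquad a_0^lI_l=\Theta,\ \Theta-2,\ \Theta-3,\ \Theta-\tfrac{11}3\quad(l=1,2,3,4),
\]
with errors $O(\mu^{-2}\ln\mu)$. Also $C_0=4\mu^2+O(\ln\mu)$ and $p=O(\mu^{-2}\ln\mu)$. The leading terms cancel in $\sum_lc_lI_l=-12/\mu+O(\mu^{-2}\ln\mu)$, and we find $\cC=48\mu+O(\ln\mu)$. The zeros of $\cC$ thus lie in a compact subset of $(0,\infty)$, and they are finite in number.

For equal speeds, put $K=3\sqrt3/2\pi$. Then $p=\frac12$ and
\[
J_1=2K,\quad J_2=\tfrac13(2K^2-K),\quad J_3=\tfrac16(K-K^2),\quad J_4=\tfrac1{108}(9K^2-7K),
\]
so that
\begin{equation}\label{equal}
\cC(\mu=-1)=\tfrac{67}2-17K-5K^2\approx16.02,\qquad
\cC(\mu=1)=\tfrac12+\tfrac{89}9K-13K^2\approx-0.213 .
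\end{equation}

To summarize, \emph{backward and KW resonances are anomalies with $\cC>0$ for every velocity ratio. Forward resonances are anomalies for all but at most finitely many ratios, and their coefficient $\cC$ takes both signs.}

\subsection{A slow and a fast channel}

For $m\to0$ the whole line at a backward or forward resonance can be found. The estimates below are uniform in $\delta$.

We first show that $\hat s=s/(1+s)$ is small on average. Take $\Omega=[s/(1+14s)]^{3/4}$. At $\mu=0$, Eq.~(\ref{ops}) gives
\[
\frac{\cL\Omega}{\Omega}=\frac34\,\frac{\frac74(1+2s-2\sqrt s\cos\varphi)-2(1+s)(1+14s)}{(1+14s)^2}\leq-\frac3{64},
\]
where we used $\frac72\sqrt s\leq\frac18+\frac{49}2s$. The terms of $\cL$ that contain $\mu$ change this ratio by $O(m\hat s^{-1/2}+m^2\hat s^{-1})$. This is less than $3/128$ when $\hat s\geq cm^2$, with $c$ a large constant.

Multiply $\Omega$ by a smooth function of $\hat s/m^2$ that vanishes below $c$ and equals one above $2c$. The modified function is smooth and satisfies $\cL\Omega\leq-\frac3{128}\Omega+O(m^{3/2})$ everywhere. Stationarity gives $\av\Omega=O(m^{3/2})$, and hence $\av{\hat s}=O(m^{3/2})$.

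Next let $\omega=e^{i\varphi}s^{1/2}=\alpha\bar\beta/\bar\alpha^2$, which is smooth for $\alpha\neq0$. From Eq.~(\ref{ops}),
\[
\cL\ln|\alpha|^2=1+2\re\omega,\qquad \cL\omega=\mu-(7-6\mu+4s-i\delta)\,\omega-6\omega^2 .
\]
Define $F=\ln|\alpha|^2+2\re[\omega/(7-i\delta)]$ for $s\leq1$, and interpolate it smoothly to $\ln(|\alpha|^2+|\beta|^2)$ for $s\geq2$. Then $\cL F=1+2\re[\mu/(7-i\delta)]+O(m^2+\hat s)$ everywhere. Averaging gives
\begin{equation}\label{G1small}
\Gamma_1=1+\frac{14\mu}{49+\delta^2}+O(m^{3/2}).
\end{equation}
This agrees with the limit $\cN\simeq-7\mu$ of Eq.~(\ref{N}).

At a forward resonance the sum of the exponents is $(1+m)^2$. At a backward resonance we must estimate $\av\Pi$ in Eq.~(\ref{back}). The operator $\cL_0$ preserves the span of $r_{11}^3r_{22}$ and $r_{11}^2r_{12}^2$. At $m=0$ its matrix on this span is triangular with negative diagonal entries, since by Eq.~(\ref{rr}) no factor $r_{22}$ is created when $u_2=0$. The resonant terms are $O(\sqrt m)$, and $|r_{ab}|\leq1$. Stationarity therefore gives $\av\Pi=O(\sqrt m)$, and
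\[
\Gamma_1+\Gamma_2=1+2m-\frac{28m}{49+\delta^2}+O(m^{3/2}).
\]
After subtracting Eq.~(\ref{G1small}), both types of resonance give the same line:
\begin{equation}\label{lorentz}
\boxed{\;\Gamma_2(\delta)=2m\left(1-\frac{7}{49+\delta^2}\right)+O(m^{3/2}).\;}
\end{equation}
Thus \emph{the localization length at the center of the anomaly exceeds its background by a factor that tends to $7/6$}.

This limit is realized with hopping of range four. With $x=2\cos k$, take $E(k)-E_0=(x-x_1)(x-x_2)[(x-x_1)^2+\eta^2]$, where $x_1\in(-2,2)$ is generic, $x_2=x_1^3-3x_1$, and $\eta$ is small.

\section{Poles and anomalies of the $t$-$t'$ chain}\label{sec:poles}

Take $t_2=1$ and $t_1=h>0$, so that $E=x^2+hx-2$ with $x=2\cos k$. The two roots at a given energy satisfy $x+x'=-h$. The resonances $2k_1\pm2k_2\equiv0$ would require $h=0$, so the assumption of Sec.~II holds. The KW resonance lies at $x=0$, $E=-2$.

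The condition $k'\equiv3k$ means $x'=x^3-3x$. Using $v(k)=-2(h+2x)\sin k$, we find
\begin{equation}\label{cubic}
x^3-2x+h=0,\qquad E=3x^2-x^4-2,\qquad \mu=\frac1{1-x^2}.
\end{equation}
The cubic is the pole condition of Ref.~\onlinecite{S1}, as noted in Ref.~\onlinecite{S2}. A root is backward if $|x|>1$ and forward if $|x|<1$. By Eq.~(\ref{limit}), no regular energy other than these poles can be an anomaly. Two resonances coincide only for $h=1$ and $h=\sqrt3$, and we exclude these values.

For $h<2$ the energy $E=-2$ has two open channels, and it is an anomaly with $\cC>0$. For $h>2$ it has one. The operator (\ref{gen}) is then that of the nearest-neighbor chain, and so is the line shape.\cite{KW,DG} The closed channel moves its center to $E=-2+\epsilon^2\sigma^2G$, with $G=1/(h\sqrt{h^2-4})$. The roots of the cubic give the following cases.

$\mathbf{h\geq4}$. No root lies in $(-2,2)$, and the KW anomaly is the only one.

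$\mathbf{\frac{4\sqrt6}{9}<h<4}$. There is one real root, $-2<x<-\sqrt2$, with $-1<\mu<-\frac13$. It is backward, so it is an anomaly for every $h$, with enhanced $\xi$ in the wings. This root persists, with the same properties, in the two remaining cases.

$\mathbf{h=\frac{4\sqrt6}{9}}$. A double root appears at $x=\sqrt{2/3}$, where $\mu=3$. Equations (\ref{rec}) and (\ref{N}) give $\Theta\approx1.413$ and $\cC\approx6.5$, so it is an anomaly. The mismatch $3k-k'$ is now quadratic in $E-E_0$. The width of this anomaly is therefore of order $\epsilon$ instead of $\epsilon^2$.

$\mathbf{h<\frac{4\sqrt6}{9}}$. There are two positive roots. The larger is backward for $h<1$, and forward with $\mu>3$ for $h>1$. The smaller is always forward, with $1<\mu<3$. Each $\mu>1$ belongs to a single $h$, so the forward roots are anomalies for all but at most finitely many $h$.

The smaller root is the pole that was missing from the numerical data.\cite{S1,S2} It leaves $\Gamma_1+\Gamma_2$ unchanged, but it shifts the two exponents in opposite directions. As $h\to0$ its velocity ratio tends to $1$, while that of the two backward roots tends to $-1$. By Eq.~(\ref{equal}) its wings are then about $75$ times weaker than theirs, which accounts for the difficulty of seeing it. They also have the opposite sign: for small $h$ the localization length is reduced in the wings of this anomaly. Since $\cC>0$ at $\mu=3$, the sign reverses as $h$ increases.

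These anomalies are irrational in the literal sense whenever $h\neq1$ is rational. If $k/\pi$ were rational, $x$ would be an algebraic integer with only real conjugates, and $h=2x-x^3$ would be an integer. For $h=2$ and $h=3$, however, the cubic is irreducible and has complex roots.

\section{Conclusion}

For finite-range hopping, anomalies of the localization length at leading order are confined to four-wave resonances. With two open channels we have proved that the irrational resonances are true anomalies. Their wings are given by Eq.~(\ref{wings}) for every velocity ratio, and their entire shape by Eq.~(\ref{lorentz}) when one channel is fast. In the $t$-$t'$ chain this covers the pole that had not been observed.

Some questions remain open. At the finitely many zeros of the forward coefficient, a higher order in $1/\delta$ is needed to decide whether the anomaly survives. At finite velocity ratio the height at $\delta=0$ is determined by Eq.~(\ref{Gamma}), but we have no closed form for it. Band edges and coinciding resonances were excluded from the line-shape analysis. For three or more open channels we have shown only that a resonance is necessary for an anomaly.

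\end{document}
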